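\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\Ent}{\mathrm{Ent}}
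\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[Interacting Oscillators on Graphs of Any Density]{Interacting Oscillators on Graphs of Any Density: \\ a Necessary and Sufficient Condition \\ for the Law of Large Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study noisy oscillators coupled through a sequence of random weighted graphs with bounded row sums. The graphs may be dense, sparse or of bounded degree, and the initial conditions may depend on them arbitrarily. We determine when the empirical measure satisfies a Law of Large Numbers. An explicit condition on homomorphism densities is sufficient for all bounded measurable coefficients, and it is necessary already for a single generic smooth choice of the coefficients. For undirected graphs and IID initial conditions, it reduces to the convergence of tree densities when the degree bound diverges, and to local weak convergence when the degree bound is fixed. It follows that the graphon limit equation generically determines the graphon exactly up to fractional isomorphism. We also characterize the graph sequences with a McKean--Vlasov limit, and obtain the optimal rate of convergence in terms of the cut-distance for dense graphs.
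\end{abstract}

\maketitle

\section{Introduction, Organization and Set-up}

Large systems of diffusions interacting along the edges of a graph are by now understood in several regimes. When the degrees diverge, the limit is a non-linear Fokker--Planck equation, either the classical one \cite{DGL,Szn} or one weighted by a graph limit \cite{BCW,BCN,JPS,Luc,OR,Zhou}. When the degrees stay bounded, the limit is a system on the local weak limit of the graphs \cite{LRW,ORS}. These theorems go in one direction: convergence of the graphs, in a sense chosen in advance, implies convergence of the empirical measure.

Our starting point is the theorem of Bet, Coppini and Nardi \cite{BCN}. It gives a Law of Large Numbers for oscillators on dense random graphs that converge in probability, in cut-distance, to a random graphon. The drift is Lipschitz, the interaction is of class $\cC^{1+\eps}$, and the initial conditions are IID. The same paper raises two questions in the opposite direction. Which graph sequences produce the mean-field limit? To what extent does the limit dynamics determine the graphon?

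Our aim is to find the exact hypothesis for the Law of Large Numbers. Theorem \ref{thm:main} does this for all weighted graphs with bounded row sums, with no assumption on their density, on the initial conditions or on the continuity of the coefficients. Its main novelty is the converse: for a generic smooth interaction, convergence of the empirical measure of that one system forces the graphs to converge. Both questions above are answered as consequences. For dense graphs we also improve the H\"older stability estimate of \cite{BCN} to a Lipschitz estimate in total variation, which gives an optimal rate of convergence.

\subsection{Homomorphism densities and empirical measures}

The empirical measure forgets the labels of the particles, and for this reason \cite{BCN} works with unlabeled graphons. It actually forgets much more. On a dense graph, a complete bipartite graph and a union of two equal cliques give the same limit when the initial conditions are IID. On a graph of bounded degree, in contrast, the randomness carried by each particle allows the dynamics to detect cycles.

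Both facts are captured by one family of statistics: the homomorphism numbers of small multigraphs, computed with the same weights as the interaction. We prove that the moments of the empirical measure can be approximated by linear combinations of these statistics, uniformly over all graphs and initial conditions. For a generic interaction we also prove the reverse approximation. The two statements play the roles of the counting lemma and of the inverse counting lemma in graph limit theory \cite{Lov}.

\subsection{Organization}
Section \ref{s:setting} fixes the notation. Section \ref{s:results} contains the results, a comparison with earlier work, and examples. The non-linear process associated with a graphon and the rate for dense graphs are treated in Section \ref{s:nonlin}. The main theorem and its corollaries are proved in Section \ref{s:proof}. Appendix \ref{s:app} collects elementary properties of homomorphism densities.

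\section{Setting and notations}\label{s:setting}

We fix $T>0$ and write $\bbT=\R/2\pi\Z$, $I=[0,1]$, $[n]=\{1,\dots,n\}$ and $\cC=\cC([0,T],\bbT)$. The expectation over the Brownian motions, conditionally on the graphs and the initial conditions, is denoted by $\bE$. The expectation over the graphs and the initial conditions is denoted by $\bbE$. Constants $C$ may change from line to line.

\subsection{Distance between probability measures}
The spaces $\cP(\cC)$ and $\cP(\bbT)$ of probability measures carry the topology of weak convergence. For $\nu\in\cP(\cC)$ we write $\nu_t$ for the marginal at time $t$, and $\nu(f)=\int f\,\dd\nu$. The total variation distance up to time $t$ is
\[
\norm{\nu-\nu'}_t=\sup_f|\nu(f)-\nu'(f)|,
\]
where $f$ ranges over measurable functions of the path on $[0,t]$ with values in $[-1,1]$. The relative entropy of the restrictions to $[0,t]$ is $\Ent_t(\nu|\nu')$. Pinsker's inequality reads $\norm{\nu-\nu'}_t^2\le2\,\Ent_t(\nu|\nu')$.

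\subsection{Networks and their densities}
A \emph{network} of size $n$ is a pair $X=(A,x)$, where $x\in\bbT^n$ and $A$ is a real $n\times n$ matrix with
\begin{equation}\label{eq:rows}
A_{ii}=0,\qquad \sum_{j=1}^n|A_{ij}|\le1\qquad\text{for all }i\in[n].
\end{equation}
Any other bound on the row sums can be absorbed in the interaction. Let $\cX$ be the set of networks of all sizes, and let $X\sqcup X$ be the network made of two disjoint copies of $X$.

A simple graph with adjacency matrix $\xi$ and degrees at most $d$ gives the matrix $A=\xi/d$. The choice $d=n$ is that of \cite{BCN}. Moreover, every graph satisfies \eqref{eq:rows} once each non-zero row of $\xi$ is divided by its sum.

A \emph{pattern with $R\ge1$ roots} is a finite directed multigraph $H=(V,E)$ without loops, together with vertices $o_1,\dots,o_R$, not necessarily distinct, such that every vertex can be reached from one of them by a directed path. It is \emph{connected} if the underlying undirected multigraph is. For $\phi:V\to[n]$, let $A_\phi$ be the product of $A_{\phi(u)\phi(v)}$ over all edges $u\to v$. For $\ell\in\Z^V$, the \emph{density} of $(H,\ell)$ in $X$ is
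\begin{equation}\label{eq:tau}
\tau(H,\ell;X)=\frac1{n^R}\sum_{\phi:V\to[n]}A_\phi\prod_{v\in V}e^{\ii\ell_vx_{\phi(v)}}.
\end{equation}
We define $\tau^{\inj}(H,\ell;X)$ by restricting the sum to injective $\phi$. Both have modulus at most $1$ by Lemma \ref{lem:dens}. If $A$ is symmetric and $H$ is a connected undirected multigraph without loops, we set
\begin{equation}\label{eq:tauA}
\tau(H,A)=\frac1n\sum_{\phi:V\to[n]}A_\phi.
\end{equation}
This is \eqref{eq:tau} with $\ell=0$, any single root and any admissible orientation.

\subsection{Graphons}
We use the following facts from \cite{Lov}. A graphon is a symmetric measurable function $W:I^2\to[0,1]$, and a graph $\xi$ on $[n]$ defines a step graphon $W_\xi$. The cut-norm and the cut-distance are
\[
\norm{W}_\square=\sup_{S,S'\subset I}\Big|\int_{S\times S'}W\Big|,\qquad
\delta_\square(W,W')=\inf_\varphi\norm{W-W'(\varphi(\cdot),\varphi(\cdot))}_\square,
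\]
where $\varphi$ ranges over measure-preserving bijections of $I$. Modulo $\delta_\square=0$, graphons form a compact metric space, and each of them is the limit of a sequence of graphs on $[n]$. For a tree $H$, the density
\[
\tau(H,W)=\int_{I^V}\prod_{uv\in E}W(y_u,y_v)\,\dd y
\]
is continuous in $W$, and $\tau(H,W_\xi)=\tau(H,\xi/n)$. Two graphons with the same tree densities are called \emph{fractionally isomorphic} \cite{Bok,GR}.

\section{The Models and Main Results}\label{s:results}

\subsection{The models}

\subsubsection{Oscillators on a network}
A \emph{model} is a pair of bounded Borel functions $F:\bbT\to\R$ and $\Gamma:\bbT^2\to\R$. We put $\gamma=1+\sup|F|+\sup|\Gamma|$. On a network $X=(A,x)$ we consider
\begin{equation}\label{eq:sde}
\dd\theta^i_t=F(\theta^i_t)\,\dd t+\sum_{j=1}^nA_{ij}\,\Gamma(\theta^i_t,\theta^j_t)\,\dd t+\dd B^i_t,\qquad\theta^i_0=x_i,\qquad i\in[n],
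\end{equation}
where the $B^i$ are independent Brownian motions. The drift is bounded and measurable, so there is a unique strong solution \cite{Ver}. Its empirical measure is $\mu^X=\frac1n\sum_i\delta_{\theta^i}\in\cP(\cC)$.

Let $X_n=(A^{(n)},x^{(n)})$ be random networks of size $n$, defined on one probability space and independent of the Brownian motions. Let $\cF_X$ be the $\sigma$-field generated by the whole sequence, and write $\mu^n=\mu^{X_n}$. We say that a model satisfies the \emph{Law of Large Numbers} along $(X_n)$ if $\mu^n$ converges in probability in $\cP(\cC)$ to an $\cF_X$-measurable limit $\bar\mu$. The limit may thus be random through the networks, but not through the noise.

\subsubsection{The non-linear process}
Fix $\bar\mu_0\in\cP(\bbT)$ and a graphon $W$. We look for a measurable family $(\mu^y)_{y\in I}$ in $\cP(\cC)$ such that $\mu^y$ is the law of the diffusion with unit noise, initial law $\bar\mu_0$ and drift
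\begin{equation}\label{eq:nonlin}
b^y_t(\theta)=F(\theta)+\int_IW(y,z)\int_\bbT\Gamma(\theta,\theta')\,\mu^z_t(\dd\theta')\,\dd z.
\end{equation}
By Proposition \ref{p:stab} there is a unique such family for every model. We set $\bar\mu^W=\int_I\mu^y\,\dd y$. This is the limit found in \cite{BCN}. For $W\equiv p$ it is the classical McKean--Vlasov law with coupling $p$, which we denote by $\rho^p$.

\subsection{Main results}

\begin{thm}\label{thm:main}
There is a dense $G_\delta$ subset $\cG$ of $\cC^\infty(\bbT)\times\cC^\infty(\bbT^2)$ such that, for every $T>0$ and every sequence of random networks $(X_n)$, the following are equivalent.
\begin{enumerate}
\item[(a)] The density $\tau(H,\ell;X_n)$ converges in probability for all $(H,\ell)$ with one root, and it converges to $0$ in probability for all $(H,\ell)$ with $H$ connected and at least two roots.
\item[(b)] Every model satisfies the Law of Large Numbers along $(X_n)$.
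\item[(c)] For at least one model in $\cG$ and every $t\in(0,T]$, the marginal $\mu^n_t$ converges in probability to an $\cF_X$-measurable limit.
\end{enumerate}
In this case, for every model, $\bar\mu$ is a function of the limits of the densities with one root. Conversely, if two sequences satisfy \emph{(a)} and have almost surely the same $\bar\mu$ for one model in $\cG$, then these limits coincide almost surely.
\end{thm}

We call the models in $\cG$ \emph{generic}. The second half of (a) excludes vertices whose noise is felt by a positive fraction of the population. It holds automatically when the column sums of $|A^{(n)}|$ are uniformly bounded, and in particular for symmetric matrices; see Lemma \ref{lem:dens}. If it fails, the empirical measure may still converge in law, and this can be characterized too.

\begin{thm}\label{thm:law}
For every sequence of random networks, the following are equivalent.
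\begin{enumerate}
\item[(a)] The expectation $\bbE\,\tau(H,\ell;X_n)$ converges for all $(H,\ell)$, with any number of roots.
\item[(b)] For every model, $\mu^n$ converges in law in $\cP(\cC)$.
\item[(c)] For at least one generic model and every $t\in(0,T]$, $\mu^n_t$ converges in law.
\end{enumerate}
\end{thm}

For dense graphs we have the following quantitative statement.

\begin{thm}\label{thm:rate}
For every model there is a constant $C$, depending only on $\gamma$ and $T$, with the following property. Let $\xi$ be a graph on $[n]$, let $A=\xi/n$, and let the $x_i$ be IID with law $\bar\mu_0$. Then, for every graphon $W$ and every measurable $f:\cC\to[-1,1]$,
\begin{equation}\label{eq:rate}
\Big(\bbE\bE\big|\mu^X(f)-\bar\mu^W(f)\big|^2\Big)^{1/2}\le C\Big(\delta_\square(W_\xi,W)+\frac1{\sqrt n}\Big).
\end{equation}
\end{thm}

Conditioning on the graphs in \eqref{eq:rate} recovers the Law of Large Numbers of \cite{BCN} for every model, including its application to exchangeable random graphs.

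\begin{rem}
The bound \eqref{eq:rate} is optimal. Take $F=0$, $\Gamma=1$, $\bar\mu_0=\delta_0$, the complete graph, $W\equiv p$ with $(1-p)T\le1$, and $f(\theta)=\sin(\theta_T-T)$. The variance of $\mu^X(f)$ is of order $1/n$. The bias is $e^{-T/2}\big(\sin((1-p)T)-\sin(T/n)\big)$, while $\delta_\square(W_\xi,W)=1-p+O(1/n)$.
\end{rem}

\subsection{Comparison with the existing literature}

For dense graphs, the closest result is due to Zhou \cite{Zhou}. He allows arbitrary deterministic initial conditions, takes $F\in W^{1,\infty}$ and $\Gamma\in W^{2,\infty}$, and shows that convergence in a distance modelled on fractional isomorphism is propagated by the dynamics. That convergence is equivalent to the convergence of observables indexed by trees. Such observables were introduced by Jabin, Poyato and Soler \cite{JPS}, and developed further in \cite{JZ}. The mean-field limit of \cite{JPS} requires bounded row and column sums, vanishing maximal weight, a Lipschitz kernel, and independent initial conditions with regular densities. The sufficiency of tree densities for regular coefficients and vanishing weights is thus due to these works. So is the idea of a hierarchy indexed by finite graphs, which we use. That different graphons can give the same limit was also observed in \cite{Cop}.

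For graphs with degrees of order one, the sufficiency of local weak convergence was proved in \cite{LRW,ORS} under regularity assumptions on the coefficients. A notion of graph convergence that interpolates between the two regimes was proposed by Frenkel \cite{Fre}. He divides homomorphism numbers by $nd^{|V|-1}$. The normalization in \eqref{eq:tauA} is $nd^{|E|}$, under which cycles disappear as $d\to\infty$.

The implication (a)$\Rightarrow$(b) of Theorem \ref{thm:main} covers all these densities of graphs in a single argument, for measurable coefficients and arbitrary initial conditions. We know of no earlier version of (c)$\Rightarrow$(a), in any regime. Note that the observables of \cite{JPS,Zhou} are weighted by the graph, whereas (c) involves only the empirical measure.

On the quantitative side, \cite{BCN} bounds the $2$-Wasserstein distance between $\bar\mu^W$ and $\bar\mu^{W'}$ by $C\delta_\square(W,W')^{1/2}$. A bound linear in the cut-norm is sketched in the introduction of \cite{JPS} for regular solutions. For bounded interactions, Lacker, Yeung and Zhou \cite{LYZ} compare \eqref{eq:sde} sharply with a system of independent particles, and Grass \cite{Gra} proves stability in the stronger distance $\sup_y\int|W-W'|(y,z)\,\dd z$.

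Several of our tools are borrowed. The estimate on marginals in Section \ref{ss:count} is in the spirit of the hierarchies of \cite{BJS,Lac}. The entropy bound in Section \ref{ss:rate} follows \cite{JW}. Grothendieck's inequality has been used for diffusions on graphs before, for instance in \cite{CLP}.

Our results have limitations. Non-degenerate noise is essential to the proofs, while \cite{JPS,Zhou} also treat deterministic dynamics. Unbounded row sums are not covered. The set $\cG$ comes from Baire's theorem and is not explicit, and Theorem \ref{thm:main} gives no rate.

\subsection{Applications to undirected graphs}\label{ss:appl}

In this subsection and in Corollary \ref{cor:mf}, the matrices $A^{(n)}$ are symmetric. The initial conditions are IID with an arbitrary fixed law $\bar\mu_0$, and independent of the matrices.

\begin{cor}\label{cor:iid}
Condition \emph{(a)} of Theorem \ref{thm:main} holds if and only if $\tau(H,A^{(n)})$ converges in probability for every connected multigraph $H$. In particular, let $A^{(n)}=\xi^{(n)}/d_n$, where $\xi^{(n)}$ is a random graph with degrees bounded by a constant $d_n$.
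\begin{enumerate}
\item[(i)] If $d_n\to\infty$, a generic model satisfies the Law of Large Numbers if and only if $\tau(H,A^{(n)})$ converges in probability for every tree $H$.
\item[(ii)] If $d_n=d$ is fixed, a generic model satisfies the Law of Large Numbers if and only if, for every $r$, the empirical distribution of the rooted balls of radius $r$ in $\xi^{(n)}$ converges in probability.
\end{enumerate}
\end{cor}

The next statement identifies the limit for dense graphs and answers the second question of the introduction.

\begin{cor}\label{cor:dense}
Fractionally isomorphic graphons $W,W'$ satisfy $\bar\mu^W=\bar\mu^{W'}$ for every model. For a generic model, $\bar\mu^W=\bar\mu^{W'}$ only if $W$ and $W'$ are fractionally isomorphic.

If $A^{(n)}=\xi^{(n)}/n$ and the tree densities converge in probability, then their limits are the tree densities of a random graphon $W$, and $\mu^n\to\bar\mu^W$ in probability for every model.
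\end{cor}

\subsection{Mean-field behavior and two examples}

We now answer the first question. Sufficient conditions of the kind below are known, see \cite{DGL,JPS,LYZ}. The new point is their necessity.

\begin{cor}\label{cor:mf}
Let $p\in[0,1]$. If
\begin{equation}\label{eq:mf}
\frac1n\sum_i\Big(\sum_jA^{(n)}_{ij}-p\Big)^2+\frac1n\sum_{i,j}\big(A^{(n)}_{ij}\big)^2\longrightarrow0\quad\text{in probability},
\end{equation}
then $\mu^n\to\rho^p$ in probability for every model. Conversely, if $\mu^n\to\rho^p$ in probability for one generic model, then \eqref{eq:mf} holds.
\end{cor}

\subsubsection{Example I: no graphon limit}
Split $[n]$ into two parts whose sizes differ by at most one. Let $\xi^{(n)}$ be the complete bipartite graph for even $n$, and the union of the two cliques for odd $n$. This sequence does not converge in cut-distance, but $\xi^{(n)}/n$ satisfies \eqref{eq:mf} with $p=1/2$.

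For special models the graph can be entirely invisible. If $F=0$, $\Gamma(\theta,\theta')=\sin(\theta'-\theta)$ and $\bar\mu_0$ is uniform, then $\bar\mu^W$ is the law of a stationary Brownian motion for every $W$. By Theorem \ref{thm:rate}, the Law of Large Numbers then holds along every dense graph sequence. So genericity cannot be dropped from (c).

\subsubsection{Example II: a hub}
Take a star normalized by the degrees, so that $A_{i1}=1$ and $A_{1i}=1/(n-1)$ for $i\ge2$, and let $x=0$. Every density is a bounded rational function of $n$, so $\mu^n$ converges in law by Theorem \ref{thm:law}. The pattern with two roots pointing to a third vertex has density tending to $1$. Hence no generic model satisfies the Law of Large Numbers.

\section{The non-linear process}\label{s:nonlin}

In this section, constants depend only on $\gamma$ and $T$.

\subsection{Stability in the cut-distance}
Let $\cH$ be the Hilbert space $L^2([0,T]\times\bbT,\,t^{-1/2}\dd t\,\dd\theta)$.

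\begin{lem}\label{lem:drift}
Let $\nu,\nu'$ be the laws of the diffusions with initial law $\bar\mu_0$ and measurable drifts $b,b'$ bounded by $\gamma$. If $b-b'=\alpha+\beta$, then
\[
\norm{\nu-\nu'}_t\le C\norm{\alpha}_\cH+\Big(\int_0^t\sup_\theta|\beta_s(\theta)|^2\,\dd s\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
The theorems of Girsanov and Pinsker give $\norm{\nu-\nu'}_t^2\le\int_0^t\nu_s(|b_s-b'_s|^2)\,\dd s$. It therefore suffices to show that $\nu_t$ has a density bounded by $Ct^{-1/2}$. If $q_t$ is the heat kernel of $\bbT$, then
\[
\nu_t=q_t*\bar\mu_0-\int_0^tq'_{t-s}*(b_s\nu_s)\,\dd s.
\]
We have $\norm{q_t}_2\le Ct^{-1/4}$, $\norm{q_t}_\infty\le Ct^{-1/2}$ and $\norm{q'_t}_2\le Ct^{-3/4}$. Since $b_s\nu_s$ has mass at most $\gamma$, we first get $\norm{\nu_t}_2\le Ct^{-1/4}$. Using the formula again,
\[
\norm{\nu_t}_\infty\le Ct^{-1/2}+C\int_0^t(t-s)^{-3/4}s^{-1/4}\,\dd s\le Ct^{-1/2}.\qedhere
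\]
\end{proof}

\begin{prop}\label{p:stab}
For every model, \eqref{eq:nonlin} has a unique solution, and
\[
\big\|\bar\mu^W-\bar\mu^{W'}\big\|_T\le C\,\delta_\square(W,W').
\]
\end{prop}

\begin{proof}
Consider measurable families $(\nu^y)_{y\in I}$ of laws that are absolutely continuous with respect to Brownian motion started from $\bar\mu_0$. They form a complete space for the distance $\Delta_T$, where $\Delta_t(\nu,\nu')=\int_I\norm{\nu^y-\nu'^y}_t\dd y$. Let $\Psi(\nu)^y$ be the law of the diffusion with drift \eqref{eq:nonlin}, computed from $\nu$. By Lemma \ref{lem:drift}, this family is measurable, and
\[
\Delta_t(\Psi(\nu),\Psi(\nu'))^2\le\gamma^2\int_0^t\Delta_s(\nu,\nu')^2\,\dd s.
\]
So a power of $\Psi$ is a contraction, which gives existence and uniqueness.

Let $\mu,\mu'$ be the solutions for $W,W'$, and put $g^z_t(\theta)=\int\Gamma(\theta,\theta')\mu^z_t(\dd\theta')$. The difference of the drifts at the label $y$ is $\alpha^y+\beta^y$, where
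\[
\alpha^y=\int_I(W-W')(y,z)\,g^z\,\dd z,\qquad|\beta^y_t|\le\gamma\,\Delta_t(\mu,\mu').
\]
Grothendieck's inequality \cite{Pis} states that, for a universal constant $K_G$, every real matrix $(u_{ij})$ and all vectors $f_i,g_j$ in the unit ball of a real Hilbert space satisfy
\[
\Big|\sum u_{ij}\langle f_i,g_j\rangle\Big|\le K_G\max_{s_i,t_j=\pm1}\Big|\sum u_{ij}s_it_j\Big|.
\]
Approximation by simple functions extends it to bounded kernels, with the maximum bounded by four times the cut-norm. We apply it to the vectors $g^z$ and $\alpha^y/\norm{\alpha^y}_\cH$, and find
\[
\int_I\norm{\alpha^y}_\cH\dd y\le4K_G\norm{W-W'}_\square\sup_z\norm{g^z}_\cH\le C\norm{W-W'}_\square.
\]
Lemma \ref{lem:drift} now yields
\[
\Delta_t(\mu,\mu')\le C\norm{W-W'}_\square+\gamma\Big(\int_0^t\Delta_s(\mu,\mu')^2\,\dd s\Big)^{1/2}.
\]
By Gronwall's lemma, $\Delta_T(\mu,\mu')\le C\norm{W-W'}_\square$. By uniqueness, relabeling $W'$ does not change $\bar\mu^{W'}$, so we may take the infimum over relabelings.
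\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}\label{ss:rate}
By Proposition \ref{p:stab}, we may assume that $W=W_\xi$. Then $\mu^y$ takes a constant value $\mu^{(i)}$ on the $i$-th step. Let $\bar P=\bigotimes_i\mu^{(i)}$, let $P$ be the law of \eqref{eq:sde} with IID initial conditions, and set $h(t)=\Ent_t(P|\bar P)$. By Girsanov's theorem,
\[
h(t)=\frac12\sum_i\int_0^tE_P(Y^i_s)^2\,\dd s,\qquad
Y^i_s=\frac1n\sum_j\xi_{ij}\Big(\Gamma(\theta^i_s,\theta^j_s)-\int\Gamma(\theta^i_s,\cdot)\,\dd\mu^{(j)}_s\Big).
\]
Under $\bar P$ and given $\theta^i$, the variable $Y^i_s$ is a sum of at most $n$ independent centered terms, each ranging in an interval of length $2\gamma/n$. Hoeffding's lemma gives $E_{\bar P}\exp\big(n(Y^i_s)^2/4\gamma^2\big)\le\sqrt2$. The entropy inequality then gives
\[
E_P(Y^i_s)^2\le\frac{4\gamma^2}n\,(h(s)+1).
\]
Hence $h(T)+1\le e^{2\gamma^2T}$ by Gronwall's lemma. The same two inequalities apply to $Y=\frac1n\sum_i\big(f(\theta^i)-\mu^{(i)}(f)\big)$, and give $E_PY^2\le4e^{2\gamma^2T}/n$. \qed

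\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

Let $\cD_R$ be the closure, for the supremum norm on $\cX$, of the complex linear span of the functions $\tau(H,\ell;\cdot)$ with $R$ roots. By Lemma \ref{lem:dens}, the injective densities have the same span. For bounded continuous $f_1,\dots,f_R$ on $\cC$, and for $p\in\Z^R$, we consider the moments
\[
M(f_1,\dots,f_R;X)=\bE\prod_{r=1}^R\mu^X(f_r),\qquad
M_t(p;X)=\bE\prod_{r=1}^R\int e^{\ii p_r\theta}\mu^X_t(\dd\theta).
\]
The theorem rests on the following two propositions.

\begin{prop}[Counting lemma]\label{p:count}
For every model, $M(f_1,\dots,f_R;\cdot)\in\cD_R$.
\end{prop}

\begin{prop}[Inverse counting lemma]\label{p:inverse}
There is a dense $G_\delta$ set $\cG$ of smooth models such that, for every model in $\cG$, every $T>0$ and every $R$, each element of $\cD_R$ is a uniform limit of linear combinations of the functions $M_t(p;\cdot)$ with $t\in(0,T]$ and $p\in\Z^R$.
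\end{prop}

\subsection{Proof of the counting lemma}\label{ss:count}

\subsubsection*{Step 1: a hierarchy for the marginal densities}
Let $(\omega^i)$ be independent real Brownian motions started at $0$ under a measure $Q$, and put $\theta^i=x_i+\omega^i$ modulo $2\pi$. Let $b^i_t$ be the drift in \eqref{eq:sde}, so that $|b^i_t|\le\gamma$. By Girsanov's theorem, $\theta$ has the law of the solution under the measure with density process
\[
D_t=1+\sum_i\int_0^tD_r\,b^i_r\,\dd\omega^i_r.
\]
For $S\subset[n]$, let $E^S$ be the operator that integrates out the paths $\omega^j$ with $j\notin S$, and let $D^S_t=E^SD_t$. This operator annihilates stochastic integrals against $\omega^j$ for $j\notin S$, and commutes with those against $\omega^i$ for $i\in S$. Therefore
\begin{equation}\label{eq:hier}
D^S_t=D^S_s+\sum_{i\in S}\int_s^t\cB^{S,i}_r[D]\,\dd\omega^i_r,
\end{equation}
where, for a family of processes $Y=(Y^S)_S$,
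\[
\cB^{S,i}_r[Y]=F(\theta^i_r)Y^S_r+\sum_jA_{ij}\,E^S\big[\Gamma(\theta^i_r,\theta^j_r)\,Y^{S\cup\{j\}}_r\big].
\]
Since $\cB^{S,i}_r[D]=E^S[D_rb^i_r]$ is bounded in modulus by $\gamma D^S_r$, It\^o's isometry and Gronwall's lemma give
\begin{equation}\label{eq:apriori}
\norm{D^S_t}_{L^2(Q)}^2\le e^{\gamma^2|S|T}.
\end{equation}

Fix $s<t\le T$ with $t-s\le\delta:=(4\gamma^2e^{\gamma^2T})^{-1}$. For $r\in[s,t]$, define Picard iterates by $D^{S,0}_r=0$ and
\[
D^{S,q+1}_r=D^S_s+\sum_{i\in S}\int_s^r\cB^{S,i}_{r'}[D^{\cdot,q}]\,\dd\omega^i_{r'}.
\]
Each $D^{S,q}$ is a square-integrable martingale on $[s,t]$ that depends only on $(\omega^i)_{i\in S}$. Let $\eta_q(k,r)=\max_{|S|\le k}\|D^S_r-D^{S,q}_r\|_{L^2(Q)}^2$. By \eqref{eq:rows}, \eqref{eq:hier} and It\^o's isometry,
\[
\eta_{q+1}(k,r)\le k\gamma^2\int_s^r\eta_q(k+1,r')\,\dd r'.
\]
Iterating this inequality and using \eqref{eq:apriori}, we obtain
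\begin{equation}\label{eq:picard}
\eta_q(k,t)\le\binom{k+q-1}{q}(\gamma^2\delta)^q\,e^{\gamma^2(k+q)T}\le\big(2e^{\gamma^2T}\big)^k\,2^{-q}.
\end{equation}
Neither $\delta$ nor this bound depends on the network, and $\delta$ does not depend on $k$.

\subsubsection*{Step 2: observables}
Let $H$ be a pattern with $R$ roots. A \emph{test} for $H$ is a continuous map $g$ from $\bbT^V$ to the space of square-integrable functions of independent Brownian motions $(\omega^v)_{v\in V}$. For a family of random variables $Y=(Y^S)_S$, define the following function of $X$:
\[
\langle H,g;Y\rangle=\frac1{n^R}\sum_{\phi\text{ injective}}A_\phi\,E_Q\Big[g(x\circ\phi)\big((\omega^{\phi(v)})_{v\in V}\big)\,Y^{\phi(V)}\Big].
\]
We claim that, for every $t\in[0,T]$,
\begin{equation}\label{eq:claim}
\langle H,g;D_t\rangle\in\cD_R\qquad\text{for all $H$ with $R$ roots and all tests $g$.}
\end{equation}
At time $0$ we have $D^S_0=1$. The function $y\mapsto E_Q\,g(y)$ is continuous on $\bbT^V$, hence a uniform limit of trigonometric polynomials. With Lemma \ref{lem:dens}(i), this proves \eqref{eq:claim} for $t=0$.

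Assume \eqref{eq:claim} at time $s$, and let $t\in(s,s+\delta]$, $t\le T$. By \eqref{eq:picard} and Lemma \ref{lem:dens}(i), $\langle H,g;D^{\cdot,q}_t\rangle$ converges to $\langle H,g;D_t\rangle$ uniformly on $\cX$. So it is enough to show, by induction on $q$, that $\langle H,g;D^{\cdot,q}_t\rangle\in\cD_R$ for all $H$ and $g$. The case $q=0$ is trivial.

For the inductive step, use the martingale representation
\[
g(y)=E_Q\,g(y)+\sum_{u\in V}\int_0^TZ^u_r(y)\,\dd\omega^u_r.
\]
The maps $y\mapsto Z^u(y)$ are continuous in $L^2(\dd r\otimes Q)$. Let $*$ be a new vertex. For $u\in V$ and $v\in(V\setminus\{u\})\cup\{*\}$, let $H+uv$ be the pattern obtained by adding an edge $u\to v$, and set
\begin{align*}
g^u(y)&=\int_s^tZ^u_r(y)\,F(y_u+\omega^u_r)\,\dd r,\\
g^{uv}(y)&=\int_s^tZ^u_r(y)\,\Gamma(y_u+\omega^u_r,y_v+\omega^v_r)\,\dd r.
\end{align*}
These are tests for $H$ and $H+uv$. Indeed, for $r>0$ the pair $(\omega^u_r,\omega^v_r)$ has a bounded density on $\bbT^2$, and translations are continuous in $L^1(\bbT^2)$. Thus the factors involving $F$ and $\Gamma$ are bounded, and continuous in $y$ for convergence in $\dd r\otimes Q$-measure. Multiplication by such factors preserves continuity in $L^2$.

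We now compute $E_Q[g\,D^{\phi(V),q+1}_t]$ by It\^o's isometry. The operator $E^S$ may be dropped, because $Z^u_r$ depends only on the paths indexed by $S=\phi(V)$. The martingale property lets us replace $D^{\cdot,q}_r$ by $D^{\cdot,q}_t$. In the sum over $j$, either $j=\phi(v)$ with $v\ne u$, or $j\notin\phi(V)$ and $\phi$ extends injectively by $\phi(*)=j$. This gives
\[
\langle H,g;D^{\cdot,q+1}_t\rangle=\langle H,g;D_s\rangle+\sum_u\langle H,g^u;D^{\cdot,q}_t\rangle+\sum_{u,v}\langle H+uv,g^{uv};D^{\cdot,q}_t\rangle.
\]
All terms on the right lie in $\cD_R$. This completes the induction on $q$, and \eqref{eq:claim} follows after finitely many time steps.

\subsubsection*{Step 3: conclusion}
Expand $M(f_1,\dots,f_R;X)=n^{-R}\sum_{i_1,\dots,i_R}\bE\prod_rf_r(\theta^{i_r})$, and group the terms according to which indices coincide. The result is a finite sum of observables $\langle H,g;D_T\rangle$, where $H$ has no edges and $g(y)=\prod_rf_r(y_{o_r}+\omega^{o_r})$. Now apply \eqref{eq:claim}. \qed

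\subsection{Proof of the inverse counting lemma}

Given $(H,\ell)$, we add to $\Gamma$ one small, rapidly oscillating mode for each edge of $H$. The noise damps high frequencies. We choose the modes so that they can cancel only when they are arranged as a homomorphic image of $H$. A suitable moment then reveals the density of $H$ at leading order.

\subsubsection*{Step 1: choice of the frequencies}
Fix $(H,\ell)$ with $R$ roots and $m=|E|$ edges. We introduce a set $\cS$ of \emph{slots}. Each $r\in[R]$ is a slot located at $o_r$. Each edge $e$ has a slot $e^-$ at its tail and a slot $e^+$ at its head. Every vertex carries at least one slot.

Let $L\subset\R^\cS$ be the space of vectors whose entries sum to zero at each vertex. A vector belongs to $L^\perp$ if and only if it is constant on the slots of each vertex. Since every vertex can be reached from a root,
\begin{equation}\label{eq:flat}
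\text{if $c\in L^\perp$, $c_{e^-}=c_{e^+}$ for all $e\in E$, and $c_r=1$ for all $r\in[R]$, then $c\equiv1$.}
\end{equation}

For $E'\subset E$, a slot is \emph{present in $E'$} if it is a root slot or belongs to an edge of $E'$. For $\zeta\in L$ and $B\subset V$, let $\zeta_B(E')$ be the sum of $\zeta$ over the slots located in $B$ and present in $E'$. For a partition $\pi$ of $V$, define
\begin{equation}\label{eq:kappa}
\kappa_\pi(\zeta)=\sum_{(e_1,\dots,e_m)}\ \prod_{l=1}^m\frac{2\,\zeta_{B_l}(E_{l-1})}{\sum_{B\in\pi}\zeta_B(E_{l-1})^2}.
\end{equation}
Here the sum is over the orderings of $E$, $E_l=\{e_1,\dots,e_l\}$, and $B_l$ is the block containing the tail of $e_l$. If $m=0$, then $\kappa_\pi=1$. Let $\pi_0$ be the partition into singletons.

\begin{lem}\label{lem:zeta}
There is $\zeta\in L$ such that:
\begin{enumerate}
\item[(i)] if $c\in\Z^\cS$ and $c\cdot\zeta=0$, then $c\in L^\perp$;
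\item[(ii)] no denominator in \eqref{eq:kappa} vanishes, for any $\pi$, and $\kappa_{\pi_0}(\zeta)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Call \emph{depth} the directed distance from the set of roots. For each vertex $v$ choose an \emph{entry slot}. If $v$ is a root, take a root slot at $v$. Otherwise take the head slot of an edge coming from a vertex of smaller depth. Let $\zeta^0$ be equal to the out-degree of $v$ on the entry slot of $v$, to $-1$ on all tail slots, and to $0$ elsewhere. Then $\zeta^0\in L$. If the entry slot of $u$ is present in $E'$, then $\zeta^0_{\{u\}}(E')$ is the number of edges leaving $u$ that are not in $E'$.

Let $E'\ne E$, and let $u$ have minimal depth among the tails of edges outside $E'$. The entry slot of $u$ is present in $E'$, so $\zeta^0_{\{u\}}(E')\ge1$. Hence all denominators in $\kappa_{\pi_0}(\zeta^0)$ are positive.

Consider now an ordering of $E$. If, for every $l$, the entry slot of the tail of $e_l$ is present in $E_{l-1}$, then all numerators are positive. Such orderings exist: sort the edges by the depth of their tails. Otherwise, let $l$ be the first index for which this fails, and let $u$ be the tail of $e_l$. By minimality, no edge of $E_{l-1}$ leaves $u$. So $\zeta^0_{\{u\}}(E_{l-1})=0$, and the ordering contributes zero. We conclude that $\kappa_{\pi_0}(\zeta^0)>0$.

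By continuity, $\kappa_{\pi_0}>0$ on a neighborhood of $\zeta^0$ in $L$. The vectors violating (i) form a countable union of proper subspaces of $L$, so this neighborhood contains a $\zeta$ satisfying (i). Finally, suppose that $\zeta_B(E')=0$ for all $B\in\pi$. By (i), the indicator of the slots located in $B$ and present in $E'$ lies in $L^\perp$. Summing over $B$ and using \eqref{eq:flat}, we get $E'=E$. So no denominator vanishes.
\end{proof}

Fix such a $\zeta$ for each $H$. With the notation of Lemma \ref{lem:dens}(ii), set
\begin{equation}\label{eq:Lambda}
\Lambda_{H,\ell}=\sum_{\pi\text{ admissible}}\kappa_\pi(\zeta)\,\tau^{\inj}(H/\pi,\ell/\pi;\cdot).
\end{equation}
Since $\kappa_{\pi_0}(\zeta)\neq0$, induction on the number of vertices shows that the functions $\Lambda_{H,\ell}$ with $R$ roots have the same span as the densities with $R$ roots.

\subsubsection*{Step 2: the perturbation}
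For a large integer $N$, choose integers $p_s=N\zeta_s+O(1)$, $s\in\cS$, whose sum over the slots of each vertex $v$ equals $\ell_v$. This is possible because $\zeta\in L$: round all entries but one at each vertex. Let $p=(p_1,\dots,p_R)$ collect the values on the root slots.

\begin{lem}\label{lem:gadget}
Let $F$ and $\Gamma_0$ be real trigonometric polynomials, and let $K\ge1$ be an integer. Put $\eps=N^{-K}$, $t=N^{-3/2}$ and
\[
\Gamma_N(\theta,\theta')=\Gamma_0(\theta,\theta')+2\eps\sum_{e\in E}\cos(p_{e^-}\theta+p_{e^+}\theta').
\]
Then the moments of the model $(F,\Gamma_N)$ satisfy
\[
\lim_{N\to\infty}\ \sup_{X\in\cX}\Big|\Big(\frac N{\ii\eps}\Big)^mM_t(p;X)-\Lambda_{H,\ell}(X)\Big|=0.
\]
\end{lem}

\begin{proof}
Constants in this proof do not depend on $N$ or $X$. For $k\in\Z^n$, let $u_k(s)=\bE\,e^{\ii k\cdot\theta_s}$ and $\lambda(k)=|k|_2^2/2$, and let $\ind_i$ be the $i$-th unit vector.

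\smallskip
\emph{Expansion.} Write $F$ and $\Gamma_N$ as sums of Fourier modes. The modes of $F$ and $\Gamma_0$ are called \emph{old}. The $2m$ modes $\eps e^{\pm\ii(p_{e^-}\theta+p_{e^+}\theta')}$, labeled by an edge and a sign, are called \emph{new}. A \emph{move} from $k$ is one of the following:
\begin{itemize}
\item a mode $z\,e^{\ii a\theta}$ of $F$ and a particle $i$; it leads to $k'=k+a\ind_i$ and has weight $w=\ii k_iz$;
\item a mode $z\,e^{\ii(a\theta+a'\theta')}$ of $\Gamma_N$ and two particles $i,j$; it leads to $k'=k+a\ind_i+a'\ind_j$ and has weight $w=\ii k_iA_{ij}z$.
\end{itemize}
By It\^o's formula,
\begin{equation}\label{eq:duhamel}
u_k(t)=e^{-\lambda(k)t}e^{\ii k\cdot x}+\sum_{\text{moves from }k}w\int_0^te^{-\lambda(k)(t-s)}u_{k'}(s)\,\dd s.
\end{equation}
By \eqref{eq:rows},
\begin{equation}\label{eq:weights}
\sum_{\text{old moves from }k}|w|\le C|k|_1,\qquad\sum_{\text{new moves from }k}|w|\le C\eps|k|_1.
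\end{equation}

A \emph{history} of length $h$ consists of particles $i_1,\dots,i_R$, which define the state $k^0=\sum_rp_r\ind_{i_r}$, followed by $h$ moves leading to states $k^1,\dots,k^h$. Its \emph{contribution} is
\[
n^{-R}\,w_1\cdots w_h\,\mathcal I\,e^{\ii k^h\cdot x},\qquad
\mathcal I=\big(e^{-\lambda(k^0)\,\cdot}*\cdots*e^{-\lambda(k^h)\,\cdot}\big)(t),
\]
where $*$ is convolution on $[0,\infty)$. Put $J=2m(K+1)+1$. All states of histories of length at most $J$ satisfy $|k^l|_1\le CN$. Iterating \eqref{eq:duhamel} and using $|u_k|\le1$, we see that $M_t(p;X)$ is the sum of the contributions of the histories of length $h<J$, up to an error of at most
\[
C(Nt)^J=CN^{-J/2}=o\big((\eps/N)^m\big).
\]

\smallskip
\emph{Slow and fast states.} A history places slots on particles. The root slot $r$ is placed on $i_r$ with sign $+$. A new move with label $(e,\pm)$ and particles $i,j$ places $e^-$ on $i$ and $e^+$ on $j$, both with sign $\pm$. Let $c^l_i\in\Z^\cS$ be the signed count of the slots placed on $i$ after $l$ moves. Then
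\[
k^l=N\sum_i(c^l_i\cdot\zeta)\,\ind_i+O(1)\qquad\text{in the norm }|\cdot|_1.
\]
Call the $l$-th state \emph{slow} if $c^l_i\cdot\zeta=0$ for all $i$, and \emph{fast} otherwise. A slow state has $|k^l|_1\le C$. The numbers $c^l_i\cdot\zeta$ range in a fixed finite set, so a fast state has $\lambda(k^l)\ge N^2/C$ for large $N$.

Suppose that the $l$-th state is slow. By Lemma \ref{lem:zeta}(i), each $c^l_i$ belongs to $L^\perp$. Their sum satisfies the assumptions of \eqref{eq:flat}, so it is identically $1$. Hence
\begin{equation}\label{eq:used}
\text{for every $e\in E$, one of the first $l$ moves has label $(e,+)$.}
\end{equation}

\smallskip
\emph{Negligible histories.} If all states are fast, then $\mathcal I\le e^{-N^2t/C}=e^{-\sqrt N/C}$. The total weight is $O(N^J)$, so these histories are negligible.

Next, fix $h$ and prescribe which moves are new and which states are slow, with $\sigma\ge1$ slow states and $h+1-\sigma$ fast ones. By \eqref{eq:used}, such histories exist only if at least $m$ moves are new. By \eqref{eq:weights}, the sum of $n^{-R}|w_1\cdots w_h|$ over them is at most $C\eps^mN^{h+1-\sigma}$. We bound the convolution of the slow factors of $\mathcal I$ by $t^{\sigma-1}$ on $[0,t]$, and each fast factor by its integral. This gives $\mathcal I\le Ct^{\sigma-1}N^{-2(h+1-\sigma)}$. Since $t\le1/N$, the total contribution of these histories is $O(\eps^mN^{-h})$. It is negligible if $h>m$.

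\smallskip
\emph{Leading histories.} By \eqref{eq:used}, in the remaining histories $h=m$, the only slow state is the last one, and the labels of the moves are $(e_1,+),\dots,(e_m,+)$ for an ordering of $E$. Each slot is then placed exactly once. The condition $c^m_i\in L^\perp$ says that all slots of a vertex $v$ are placed on the same particle $\phi(v)$. Conversely, each ordering of $E$ and each map $\phi:V\to[n]$ define one such history.

Let $\pi$ be the partition of $V$ into level sets of $\phi$. The weight vanishes unless $\pi$ is admissible. We have $k^m=\sum_v\ell_v\ind_{\phi(v)}$, and
\begin{gather*}
w_1\cdots w_m=(\ii\eps N)^mA_\phi\Big(\prod_{l=1}^m\zeta_{B_l}(E_{l-1})+o(1)\Big),\\
\lambda(k^l)=\frac{N^2}2\Big(\sum_{B\in\pi}\zeta_B(E_l)^2+o(1)\Big).
\end{gather*}
Let $\Sigma$ be a sum of independent exponential variables with rates $\lambda(k^0),\dots,\lambda(k^{m-1})$. Since $N^2t\to\infty$ and $\lambda(k^m)t\to0$,
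\[
\mathcal I\prod_{l=0}^{m-1}\lambda(k^l)=E\big[e^{-\lambda(k^m)(t-\Sigma)};\,\Sigma\le t\big]=1+o(1).
\]
All these errors are uniform in $\phi$ and $X$. Summing over orderings and over $\phi$, and using Lemma \ref{lem:dens}(i), we obtain $(\ii\eps/N)^m\big(\Lambda_{H,\ell}(X)+o(1)\big)$.
\end{proof}

\subsubsection*{Step 3: genericity}
For $(H,\ell)$ and an integer $q\ge1$, let $\cG_{H,\ell,q}$ be the set of smooth models for which there are $t\in(0,1/q)$, $p\in\Z^R$ and $z\in\mathbb C$ with
\[
\sup_{X\in\cX}|zM_t(p;X)-\Lambda_{H,\ell}(X)|<1/q.
\]
This set is open. Indeed, drive two smooth models with the same Brownian motions. By \eqref{eq:rows} and Gronwall's lemma, their solutions satisfy
\[
\max_i|\theta^i_t-\theta'^i_t|\le C\big(\norm{F-F'}_\infty+\norm{\Gamma-\Gamma'}_\infty\big),
\]
where $C$ depends only on $t$ and on the Lipschitz constants of the first model.

It is also dense. Every non-empty open subset of $\cC^\infty(\bbT)\times\cC^\infty(\bbT^2)$ contains a pair $(F,\Gamma_0)$ of trigonometric polynomials, together with all smooth pairs close to it in some norm $\cC^{K-1}$. In Lemma \ref{lem:gadget} we have $\norm{\Gamma_N-\Gamma_0}_{\cC^{K-1}}=O(1/N)$, and $(F,\Gamma_N)\in\cG_{H,\ell,q}$ for large $N$.

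By Baire's theorem, the countable intersection $\cG=\bigcap_{H,\ell,q}\cG_{H,\ell,q}$ is a dense $G_\delta$. For a model in $\cG$, each $\Lambda_{H,\ell}$ is a uniform limit of multiples of moments $M_t(p;\cdot)$ with $t\le T$. These functions span a dense subspace of $\cD_R$, so Proposition \ref{p:inverse} is proved. \qed

\subsection{Conclusion}

The drifts are bounded by $\gamma$, so the mean measures $\bE\mu^X$, $X\in\cX$, all lie in one compact subset of $\cP(\cC)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a) and fix a model. Then $\Phi(X_n)$ converges in probability for every $\Phi\in\cD_1$. By Proposition \ref{p:count}, so does $\bE\mu^n(f)$ for every bounded continuous $f$. By compactness, $\bE\mu^n$ converges in probability to an $\cF_X$-measurable limit $\bar\mu$.

It remains to control the fluctuations. The empirical measure on $X\sqcup X$ is the average of two independent copies of $\mu^X$. For real $f$, this gives
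\begin{equation}\label{eq:var}
\tfrac12\,\bE\big|\mu^X(f)-\bE\mu^X(f)\big|^2=M(f,f;X)-M(f,f;X\sqcup X).
\end{equation}
Let $H$ have two roots. By Lemma \ref{lem:dens}(iii), the difference $\tau(H,\ell;X)-\tau(H,\ell;X\sqcup X)$ is zero if $H$ is disconnected, and equals $\frac12\tau(H,\ell;X)$ otherwise. So (a) implies that $\Phi(X_n)-\Phi(X_n\sqcup X_n)\to0$ in probability for all $\Phi\in\cD_2$. By Proposition \ref{p:count} and \eqref{eq:var}, $\mu^n(f)\to\bar\mu(f)$ in probability. Letting $f$ range over a countable convergence-determining family, we get (b).

Clearly (b) implies (c). Assume (c), and call the limits $\bar\mu_t$. They are $\cF_X$-measurable, so for every $a\in\Z$,
\[
\bE\big|\mu^n_t(e^{\ii a\,\cdot})-\bar\mu_t(e^{\ii a\,\cdot})\big|\longrightarrow0\quad\text{in probability}.
\]
Hence both $M_t(p;X_n)$ and $M_t(p;X_n\sqcup X_n)$ converge in probability to $\prod_r\bar\mu_t(e^{\ii p_r\cdot})$. By Proposition \ref{p:inverse}, for every $\Phi\in\cD_R$ the sequences $\Phi(X_n)$ and $\Phi(X_n\sqcup X_n)$ converge in probability to a common limit. The case $R=1$ gives the first half of (a). For connected $H$ with $R\ge2$, Lemma \ref{lem:dens}(iii) gives $(1-2^{1-R})\,\tau(H,\ell;X_n)\to0$, which is the second half.

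Finally, $\bar\mu(f)$ is the limit of $M(f;X_n)$. By Proposition \ref{p:count}, it is a uniform limit of fixed linear combinations of the limiting densities with one root. For a generic model, Proposition \ref{p:inverse} expresses these densities in the same way through the Fourier coefficients of the marginals $\bar\mu_t$. This proves the last two assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
The measures $\bbE\bE\mu^n$ are tight, so the laws of $\mu^n$ are tight in $\cP(\cC)$. A law on $\cP(\cC)$ is determined by the expectations of the products $\prod_r\mu(f_r)$. Under (a), these expectations converge by Proposition \ref{p:count}, which gives (b). Again (b) implies (c). Under (c), all $\bbE M_t(p;X_n)$ converge, and Proposition \ref{p:inverse} gives (a).
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:iid}]
The second half of (a) holds by Lemma \ref{lem:dens}(iv). Let $H$ have one root. By the same lemma, changing one $x_j$ changes $\tau^{\inj}(H,\ell;X_n)$ by at most $2|V|/n$. The Efron--Stein inequality, applied conditionally on the matrices, gives
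\[
\tau^{\inj}(H,\ell;X_n)-\tau^{\inj}(H,0;X_n)\prod_{v\in V}\bar\mu_0(e^{\ii\ell_v\cdot})\longrightarrow0\quad\text{in }L^2.
\]
By Lemma \ref{lem:dens}(ii), condition (a) is therefore equivalent to the convergence of the densities \eqref{eq:tauA}, and the two families of limits determine each other.

If $H$ is connected and is not a tree, then $\tau(H,A^{(n)})\le1/d_n$ by Lemma \ref{lem:dens}(v). This proves (i). If $d_n=d$, then $\tau(H,A^{(n)})$ is a constant multiple of $\hom(H',\xi^{(n)})/n$, where $H'$ is the simple graph underlying $H$. For graphs of degree at most $d$, these frequencies and the frequencies of rooted balls are finite linear combinations of each other \cite[\S5.3]{Lov}. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Take deterministic graph sequences converging to $W$ and $W'$ in cut-distance. By Theorem \ref{thm:rate}, their empirical measures converge to $\bar\mu^W$ and $\bar\mu^{W'}$. Their densities \eqref{eq:tauA} converge to those of $W$ and $W'$ for trees, and to $0$ for other connected multigraphs. The first two claims now follow from the last assertions of Theorem \ref{thm:main} and from the previous proof.

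Let $\Theta$ send a graphon to the sequence of its tree densities. It is continuous on a compact metric space, so its image is compact and it has a Borel section. This provides the random graphon $W$. The map $W\mapsto\bar\mu^W$ is continuous by Proposition \ref{p:stab}, and constant on the fibers of $\Theta$. By compactness, it is a continuous function of $\Theta(W)$. Hence $\bar\mu^{W_{\xi^{(n)}}}\to\bar\mu^W$ in probability. We conclude by applying Theorem \ref{thm:rate} conditionally on $\xi^{(n)}$, with the graphon $W_{\xi^{(n)}}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mf}]
We compare $(A^{(n)})$ with a dense graph sequence converging to the constant graphon $p$, as in the previous proof. It then suffices to show that \eqref{eq:mf} is equivalent to the following property: in probability, $\tau(H,A^{(n)})$ tends to $p^{|E|}$ for trees and to $0$ for all other connected multigraphs.

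This property, applied to an edge, a path with two edges and a double edge, gives \eqref{eq:mf}. Conversely, assume \eqref{eq:mf}. Lemma \ref{lem:dens}(v) takes care of the multigraphs that are not trees. If $H'$ is obtained from a tree $H$ by deleting a leaf, then Lemma \ref{lem:dens}(iv), applied at the neighbor of that leaf, gives
\[
|\tau(H,A)-p\,\tau(H',A)|\le\frac1n\sum_i\Big|\sum_jA_{ij}-p\Big|.
\]
Induction on the number of edges concludes the proof.
\end{proof}

\appendix
\section{Elementary properties of homomorphism densities}\label{s:app}

A partition $\pi$ of $V$ is \emph{admissible} if no edge has both ends in the same block. The quotient pattern $H/\pi$ has the blocks as vertices and keeps all edges and roots. The vector $\ell/\pi$ is obtained by summing $\ell$ over each block.

\begin{lem}\label{lem:dens}
Let $X=(A,x)$ be a network of size $n$, and let $H$ be a pattern with $R$ roots.
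\begin{enumerate}
\item[(i)] We have $\sum_\phi|A_\phi|\le n^R$.
\item[(ii)] We have $\tau(H,\ell;X)=\sum_{\pi\text{ admissible}}\tau^{\inj}(H/\pi,\ell/\pi;X)$. In particular, the densities and the injective densities with $R$ roots have the same span.
\item[(iii)] If $H$ has $c$ connected components, then $\tau(H,\ell;X\sqcup X)=2^{c-R}\,\tau(H,\ell;X)$.
\item[(iv)] Let $H$ be connected, and let the column sums of $|A|$ be at most $K\ge1$. Then $\sum_{\phi:\,\phi(v)=i}|A_\phi|\le K^{|V|-1}$ for all $v\in V$ and $i\in[n]$. In particular, $|\tau(H,\ell;X)|\le K^{|V|-1}n^{1-R}$.
\item[(v)] If $A$ is symmetric and $H$ is a connected multigraph that is not a tree, then
\[
|\tau(H,A)|\le\frac1n\sum_i\max_j|A_{ij}|\le\Big(\frac1n\sum_{i,j}A_{ij}^2\Big)^{1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (i), choose a spanning forest directed away from the roots, and bound the entries on the other edges by $1$. Then sum over the non-root vertices, leaves first, using \eqref{eq:rows}. The proof of (iv) is the same, with a spanning tree rooted at $v$ and with row or column sums according to the orientation of each edge.

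For (ii), group the maps $\phi$ by their level sets and recall that $A_{ii}=0$. The statement on spans follows by induction on $|V|$. For (iii), note that a map with $A_\phi\ne0$ sends each component of $H$ into one of the two copies.

For (v), choose an edge whose removal leaves $H$ connected, and let $v$ be one of its ends. Bound its entry by $\max_j|A_{\phi(v)j}|$, and apply (iv) with $K=1$ to the rest of $H$. The second inequality follows from Cauchy--Schwarz.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCW} E.~Bayraktar, S.~Chakraborty and R.~Wu. Graphon mean field systems. \emph{Ann. Appl. Probab.} 33, 2023.

\bibitem{BCN} G.~Bet, F.~Coppini and F.~R.~Nardi. Weakly interacting oscillators on dense random graphs. arXiv:2006.07670.

\bibitem{Bok} J.~B\"oker. Graph similarity and homomorphism densities. arXiv:2104.14213.

\bibitem{BJS} D.~Bresch, P.-E.~Jabin and J.~Soler. A new approach to the mean-field limit of Vlasov--Fokker--Planck equations. arXiv:2203.15747.

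\bibitem{Cop} F.~Coppini. A note on Fokker--Planck equations and graphons. arXiv:2102.04505.

\bibitem{CLP} F.~Coppini, E.~Lu\c{c}on and C.~Poquet. Central limit theorems for global and local empirical measures of diffusions on Erd\H{o}s--R\'enyi graphs. arXiv:2206.06655.

\bibitem{DGL} S.~Delattre, G.~Giacomin and E.~Lu\c{c}on. A note on dynamical models on random graphs and Fokker--Planck equations. \emph{J. Stat. Phys.} 165, 2016.

\bibitem{Fre} P.~E.~Frenkel. Convergence of graphs with intermediate density. arXiv:1602.05937.

\bibitem{Gra} J.~Grass. Quantitative large population limit for non exchangeable diffusions in Fisher information. arXiv:2604.11385.

\bibitem{GR} J.~Greb\'ik and I.~Rocha. Fractional isomorphism of graphons. arXiv:1909.04122.

\bibitem{JPS} P.-E.~Jabin, D.~Poyato and J.~Soler. Mean-field limit of non-exchangeable systems. arXiv:2112.15406.

\bibitem{JW} P.-E.~Jabin and Z.~Wang. Mean field limit and propagation of chaos for Vlasov systems with bounded forces. \emph{J. Funct. Anal.} 271, 2016.

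\bibitem{JZ} P.-E.~Jabin and D.~Zhou. The mean-field limit of sparse networks of integrate and fire neurons. arXiv:2309.04046.

\bibitem{Lac} D.~Lacker. Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions. \emph{Probab. Math. Phys.} 4, 2023.

\bibitem{LRW} D.~Lacker, K.~Ramanan and R.~Wu. Local weak convergence for sparse networks of interacting processes. arXiv:1904.02585.

\bibitem{LYZ} D.~Lacker, L.~C.~Yeung and F.~Zhou. Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation. arXiv:2409.08882.

\bibitem{Lov} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society, 2012.

\bibitem{Luc} E.~Lu\c{c}on. Quenched asymptotics for interacting diffusions on inhomogeneous random graphs. \emph{Stochastic Process. Appl.} 130, 2020.

\bibitem{OR} R.~I.~Oliveira and G.~H.~Reis. Interacting diffusions on random graphs with diverging average degrees: hydrodynamics and large deviations. \emph{J. Stat. Phys.} 176, 2019.

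\bibitem{ORS} R.~I.~Oliveira, G.~H.~Reis and L.~M.~Stolerman. Interacting diffusions on sparse graphs: hydrodynamics from local weak limits. \emph{Electron. J. Probab.} 25, 2020.

\bibitem{Pis} G.~Pisier. Grothendieck's theorem, past and present. \emph{Bull. Amer. Math. Soc.} 49, 2012.

\bibitem{Szn} A.-S.~Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991.

\bibitem{Ver} A.~Yu.~Veretennikov. On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Math. USSR Sb.} 39, 1981.

\bibitem{Zhou} D.~Zhou. Coupling and tensorization of kinetic theory and graph theory. arXiv:2412.14512.

\end{thebibliography}
\end{document}
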